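# A sharp threshold for oriented percolation on random bipolar-oriented maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oriented percolation on random bipolar-oriented maps, that is, on planar acyclic networks with one source and one sink. When each edge of a uniform such map with $n$ edges is deleted with probability $\lambda/\log n$, we prove that the largest oriented cluster contains asymptotically a proportion
$$\Big(1-\frac{\lambda}{\lambda_c}\Big)_+\qquad\text{with}\qquad \lambda_c=\frac{4\pi}{3\sqrt3}$$
of the edges. For triangulations $\lambda_c=4\pi/\sqrt3$, and an explicit formula covers general face weights. On the infinite map, $(1-p)$ times the logarithm of the size of the root cluster converges, as $p\to1$, to a uniform variable on $[0,\lambda_c]$. The proofs use a peeling procedure for bipolar maps which turns the exploration of a cluster into a random walk.

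## 1. Introduction and main results

A *bipolar map* is a finite planar map, with multiple edges allowed, carrying an acyclic orientation with one source and one sink, both on the outer face. We draw edges upward. The outer face is bounded by two directed paths, the *left* and *right boundaries*. An inner face similarly has a left and a right side. It has *type* $(i,j)$ if these have $i+1$ and $j+1$ edges.

Kenyon, Miller, Sheffield and Wilson [KMSW] encode a bipolar map by a walk in the quadrant $\mathbb N^2$. Each vertex other than the poles gives a step $(1,-1)$, and each face of type $(i,j)$ gives a step $(-i,j)$. Let $\nu$ be a probability measure on these steps, and put $a=\nu(1,-1)$ and $q_{ij}=\nu(-i,j)$.

> **Throughout, $\nu$ is centred, has moments of all orders, and charges some $(-i,0)$ and some $(0,j)$ with $i,j\ge1$.**

Let $M_n$ be the map with $n$ edges encoded by a $\nu$-walk of $n-1$ steps from the origin to itself, conditioned to stay in the quadrant. We only consider those $n$ for which it exists. Let $M_\infty$ be the infinite map encoded by the unconditioned two-sided walk. It is the local limit of $M_n$ [GHS, BGW1]. There are two main examples.

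- If $a=1/2$ and $q_{ij}=2^{-i-j-3}$, then $M_n$ with its two boundary edges removed is a uniform bipolar map with $n-2$ edges.
- If $a=q_{10}=q_{01}=1/3$, then $M_n$ is a uniform bipolar triangulation with two boundary edges.

Let $\Sigma$ be the covariance matrix of $\nu$, and write the correlation of the two coordinates as $-\cos\theta$, with $\theta\in(0,\pi/2)$. The maps belong to the class of $\gamma$-Liouville quantum gravity with $\theta=\pi\gamma^2/4$, and every $\gamma\in(0,\sqrt2)$ occurs.

Unoriented percolation on uniform random maps has been exactly solvable since the work of Kazakov [K] and Angel [A]; see also [AC]. Much less is known in the oriented case. Corlin Marchand [CM] computed the threshold on supercritical causal triangulations, which are layered maps of exponential growth. On bipolar maps, Borga, Gwynne, Wang and Solé-Pi [BG, BGW1, BGW2, BGS] recently determined the orders of shortest and longest directed paths. They also showed that the part of $M_\infty$ reachable from a vertex has infinitely many cut vertices. This already points to the absence of infinite clusters for $p<1$, but it does not say how many edges a large map can lose before long-range connections disappear. We answer that question. To our knowledge, neither the relevant scale nor the existence of a threshold was known.

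**Results.** Given the map, each edge is *open* with probability $p$ and *closed* with probability $\varepsilon=1-p$, independently. The symbol $\mathbb P$ averages over both the map and the percolation. We write $v\to v'$, and say that $v$ *leads to* $v'$, if there is an open directed path from $v$ to $v'$, possibly empty. The *cluster* $\mathcal C(v)$ is the set of edges lying on open directed paths started at $v$. Set
$$\lambda_c=\frac{4\theta}{\sqrt{\det\Sigma}},\qquad \Theta(\lambda)=\Big(1-\frac\lambda{\lambda_c}\Big)_+ .$$
Both examples have $\theta=\pi/3$. Their determinants are $3$ and $1/3$, which gives the values in the abstract.

Our first result locates the emergence of a giant cluster and gives its density.

**Theorem 1.** *If $(1-p_n)\log n\to\lambda\in[0,\infty]$, then for percolation with parameter $p_n$ on $M_n$,*
$$\frac1n\max_v|\mathcal C(v)|\longrightarrow\Theta(\lambda)\qquad\text{in probability.}$$

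Thus any fixed density of failures destroys all macroscopic clusters, and the transition takes place at $1-p=\lambda_c/\log n$. The theorem also applies to the Hasse diagram of a uniform Baxter permutation; see Remark 17.

Let $o$ be the head of the root edge of $M_\infty$, and let $\mathcal C=\mathcal C(o)$.

**Theorem 2.** *For every $p<1$, the cluster $\mathcal C$ is almost surely finite. As $p\to1$, the variable $(1-p)\log(1+|\mathcal C|)$ converges in distribution to the uniform law on $[0,\lambda_c]$.*

The largest typical clusters therefore have size $\exp\big((\lambda_c+o(1))/(1-p)\big)$. This is an essential singularity, in contrast with the power laws expected on $\mathbb Z^2$.

Our last result concerns a two-point function. Let $o=x_0,x_1,x_2,\dots$ be the directed path which always takes the leftmost outgoing edge.

**Theorem 3.** *If $\ell\to\infty$ and $(1-p)\log(\ell^2)\to\lambda\in(0,\infty)$, then $\mathbb P(o\to x_\ell)\to\Theta(\lambda)^2$.*

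**Techniques.** The encoding of [KMSW] reveals the edges in a fixed order, which is not suited to following a cluster. We show that any edge of the left boundary can be peeled instead, provided one removes its adjacent face together with two pieces cut out by leftmost paths. One piece is a random walk excursion, and the other is the mirror image of one. This gives an exact spatial Markov property. Cutting these maps along directed paths is also central in [BG, BGW1].

We drive the peeling by the rule used in [CM] on causal triangulations: advance along open edges, and at a closed edge discard a region and fall back. As there, the length of the current open path is a random walk whose only upward step is $+1$. Here its downward jumps have a tail $c/k$ with an explicit $c$, so its drift at scale $L$ is $1-c\,\varepsilon\log L$. This gives $\lambda_c$. To obtain a giant cluster, we prove that a surviving cluster keeps returning to the leftmost path. Planarity then forces almost all surviving clusters through a common vertex.

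**Organisation of the paper.** Section 2 sets up the peeling. Section 3 treats the infinite map and proves Theorems 2 and 3. Section 4 proves Theorem 1, and Section 5 lists some questions. The letter $C$ denotes a constant which may change from line to line, and "w.h.p." means with probability tending to one.

## 2. Bipolar maps and their peeling

### 2.1 The encoding by a walk

We recall the bijection of [KMSW, §2.1–2.2]. Around a vertex, the incoming edges are consecutive, and so are the outgoing edges. Leftmost and rightmost paths, forward or backward, are therefore well defined.

Let $e_0$ be the bottom edge of the left boundary, and number the other edges as follows.

- If $e_t$ is the rightmost incoming edge of its head, then $e_{t+1}$ is the leftmost outgoing edge of that vertex. The step is $(1,-1)$.
- Otherwise, $e_t$ is the top edge of the left side of a face, of type $(i,j)$ say. Then $e_{t+1}$ is the bottom edge of the right side of that face. The step is $(-i,j)$.

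Let $X_t$ be the length of the rightmost backward path from the tail of $e_t$ to the source. Let $Y_t$ be the length of the leftmost forward path from the head of $e_t$ to the sink. Then $(X,Y)$ has the above steps. This is a bijection between bipolar maps with boundary lengths $(\ell,r)$ and walks in $\mathbb N^2$ from $(0,\ell-1)$ to $(r-1,0)$.

We use three properties of the construction. They hold in $M_\infty$ as well, where $e_0$ is the root edge and $X_0=Y_0=0$.

- **(K1)** The outgoing edges of a vertex are numbered from left to right, after all its incoming edges. The graph formed by $e_s,\dots,e_t$ depends only on the steps between times $s$ and $t$.
- **(K2)** The $k$-th edge of the leftmost path from the head of $e_t$ is the first edge after $e_t$ at which $Y=Y_t-k$.
- **(K3)** Let $s\le t$. If $X\ge X_s$ on $[s,t]$, there is a directed path from the tail of $e_s$ to the tail of $e_t$. If $e_s$ and $e_t$ have the same tail, then $X\ge X_s$ on $[s,t]$.

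The *weight* of a bipolar map $\mathfrak m$ with $V$ vertices is
$$w(\mathfrak m)=a^{V-1}\prod_{f}q_f,$$
where the product is over inner faces and $q_f=q_{ij}$ if $f$ has type $(i,j)$. It is the probability that a $\nu$-walk follows the encoding of $\mathfrak m$ and then makes a step $(1,-1)$.

The *flip* of $\mathfrak m$ is obtained by reflecting it in a horizontal line and reversing all its edges. It has the same boundary lengths and the same weight. In particular, the law of $M_n$ is invariant under the flip.

### 2.2 Intervals of the infinite map

Let $\sigma_k$ be the first positive time at which $Y=-k$. By (K2), $e_{\sigma_k}$ goes from $x_{k-1}$ to $x_k$. The *interval* $\mathbf I_\ell$ is the union of all directed paths from $o$ to $x_\ell$, open or not. It is a bipolar map with left boundary $x_0,\dots,x_\ell$. By (K1) and (K2), its edges are those which are reachable from $o$ and have index less than $\sigma_{\ell+1}$.

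Write $r(\mathfrak m)$ for the length of the right boundary of $\mathfrak m$. Laws of the following form also appear in [BG, BGW2].

**Lemma 4.** *There is a function $g$ such that, for every $\ell\ge1$ and every bipolar map $\mathfrak m$ with left boundary length $\ell$,*
$$\mathbb P(\mathbf I_\ell=\mathfrak m)=w(\mathfrak m)\,g(r(\mathfrak m)).$$
*We call this law $P_\ell$. It is invariant under the flip.*

*Proof.* Fix $x\ge1$. Start a walk at $(0,x+\ell-1)$, make $x$ steps $(1,-1)$, and then copy the steps of $(X,Y)$ between times $\sigma_1$ and $\sigma_{\ell+1}-1$. Let $G_x$ be the event that this walk stays in the quadrant. Then $\mathbb P(G_x)\to1$ as $x\to\infty$.

On $G_x$ the walk encodes a map $\mathfrak b$. Number the vertices of its left boundary from $0$. The possible maps are those with left boundary length $x+\ell$ whose vertices $1,\dots,x$ have in-degree one. Each occurs with probability $a^{-x}w(\mathfrak b)$. The vertex numbered $x$ is $o$, and $\mathbf I_\ell$ is the part of $\mathfrak b$ to the left of the rightmost path from $o$.

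Cutting along that path gives a bijection between the maps $\mathfrak b$ and pairs $(\mathfrak m,\mathfrak b')$. Here $\mathfrak m$ is any map with left boundary length $\ell$. With $r=r(\mathfrak m)$, the map $\mathfrak b'$ is any map with left boundary length $x+r$ whose vertices $1,\dots,x$ have in-degree one and whose vertices $x,\dots,x+r-1$ have out-degree one. Moreover $w(\mathfrak b)=a^{-r}w(\mathfrak m)w(\mathfrak b')$.

Summing over $\mathfrak b'$ gives $\mathbb P(\mathbf I_\ell=\mathfrak m,\,G_x)=w(\mathfrak m)g_x(r)$, where $g_x$ does not depend on $\ell$. Let $x\to\infty$. $\square$

### 2.3 Hulls and a spatial Markov property

Let $e$ be an edge of the left boundary of a bipolar map $\mathfrak m$. We call $e$ a *bridge* if it also lies on the right boundary. Suppose it does not. Let $f$ be the face on its right, of type $(i,j)$. The left side of $f$ has $i^-$ edges below $e$ and $i^+$ edges above $e$, with $i^-+i^+=i$.

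**Definition 5.** Let $\Gamma^+$ be the leftmost forward path from the top of $f$, and $\Gamma^-$ the leftmost backward path from the bottom of $f$. Both are stopped when they first meet the left boundary. Let $\Gamma$ be the directed path formed by $\Gamma^-$, the right side of $f$, and $\Gamma^+$. The *hull* $H$ of $e$ is the part of $\mathfrak m$ between the left boundary and $\Gamma$, with $e$ marked. Its *complement* $\mathfrak m'$ is the remaining bipolar map, whose left boundary is that of $\mathfrak m$ rerouted along $\Gamma$.

The hull consists of the face $f$, an *upper piece* $H^+$ and a *lower piece* $H^-$. The upper piece is bounded on the left by the $J^+$ boundary edges of the hull above $e$. It is bounded on the right by $i^+$ edges of $f$, followed by $\Gamma^+$. The lower piece and $J^-$ are defined symmetrically. Put $R^\pm=|\Gamma^\pm|$.

If $i^+=0$, then $H^+$ is a single vertex. Otherwise $H^+$ is a bipolar map such that

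> $(*)$ each edge of its right boundary after the first $i^+$ is the only outgoing edge of its tail, and does not lie on the left boundary.

Lower pieces are the flips of upper pieces.

Conversely, take a face with a marked left edge and two pieces of this form. Glue the resulting hull along $|\Gamma|$ consecutive left boundary edges of any bipolar map $\mathfrak m'$. By $(*)$ and its flip, the paths $\Gamma^\pm$ are still leftmost after the gluing, so Definition 5 gives back the same hull and complement. The decomposition is therefore bijective. It satisfies
$$r(\mathfrak m)=r(\mathfrak m'),\qquad w(\mathfrak m)=Q(H)\,w(\mathfrak m'),\qquad Q(H):=q_{ij}\,\omega(H^+)\,\omega(H^-).\tag{2.1}$$
Here $\omega(H^\pm)$ is the product of $q_{f'}$ over the faces $f'$ of $H^\pm$, times a factor $a$ for each of its vertices not on $\Gamma^\pm$.

Let $\tau=\inf\{t\ge1:X_t\le0\}$.

**Lemma 6.** *$Q$ is a flip-invariant probability measure on hulls. Under $Q$,*
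$$\big(J^+,\ R^+-J^++j,\ i^-\big)\ \overset{d}=\ \Big(-\min_{0\le t\le\tau}Y_t,\ Y_\tau,\ -X_\tau\Big).$$

*Proof.* Let $i^+\ge1$. The first condition in $(*)$ says that the encoding of $H^+$ ends with $R^+$ steps $(1,-1)$. The second says that the encoding has already visited the horizontal axis when these steps begin.

Delete these $R^+$ steps, add one step $(1,-1)$ at the start, and translate the walk so that it starts at the origin. We obtain a walk whose first coordinate is positive at all positive times and ends at $i^+$. Its second coordinate has minimum $-J^+$ and final value $R^+-J^+$.

Since $J^+$ and $R^+$ can be read from this walk, the correspondence is a bijection onto all walks whose first coordinate is positive at positive times and ends at $i^+$. The probability of the walk is $\omega(H^+)$. For $i^+=0$ we take the empty walk.

By time reversal, the total weight of the upper pieces with $i^+=b$ is
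$$\sum_{k\ge0}\mathbb P(X_1,\dots,X_k>0,\ X_k=b)=\sum_{k\ge0}\mathbb P(X_0,\dots,X_{k-1}<b,\ X_k=b)=1 .$$
The last equality holds because $X$ is centred and its only upward step is $+1$. By the flip, the same is true of lower pieces.

Now sum (2.1) over $H^-$. The pair $(H^+,f)$ has weight $\omega(H^+)q_{ij}$, subject to $i\ge i^+$. This is exactly the law of the walk stopped at $\tau$, the last step being $(-i,j)$. All the claims follow. $\square$

**Proposition 7 (spatial Markov property).** *Let $\mathfrak m$ have law $P_\ell$, and let $e$ be the $(h+1)$-th edge of its left boundary. Let $H$ be a hull with $J^-\le h$ and $J^+\le\ell-h-1$. Then $e$ has hull $H$ with probability $Q(H)$. Given this, the complement has law $P_{\ell'}$, where $\ell'=\ell-J^--J^+-1+|\Gamma|$. With the remaining probability, $e$ is a bridge.*

*Proof.* By Lemma 4 and (2.1), $P_\ell(\mathfrak m)=Q(H)P_{\ell'}(\mathfrak m')$. The complement $\mathfrak m'$ ranges over all maps with left boundary length $\ell'$. $\square$

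### 2.4 The size of a hull

Put
$$c=\frac{\sqrt{\det\Sigma}}{2\theta}=\frac2{\lambda_c}.$$
Say that a random variable $\xi$ has *index* $\kappa$ if
$$\mathbb P(|\xi|>n)\le C/n\quad(n\ge1)\qquad\text{and}\qquad \mathbb E[\xi;\,|\xi|\le n]=\kappa\log n+o(\log n).$$
Integrable variables have index $0$. Indices add under sums, with no independence needed. Indeed, truncation at level $n$ is additive when both terms are at most $n/2$ in absolute value. Otherwise the error is at most $3n$, on an event of probability $O(1/n)$.

**Proposition 8.** *We have $Q(J^\pm\ge k)\sim c/k$ as $k\to\infty$. Under $Q$, the variables $J^\pm$ have index $c$, and $|\Gamma|$ has index $2c$.*

*Proof.* Under $Q$ the type of the face has law $(i+1)q_{ij}$, and $i^-$ is uniform on $\{0,\dots,i\}$. Hence $X_\tau$ has all moments. Since $\sum i\,q_{ij}=a$,
$$\mathbb E[-X_\tau]=\sum q_{ij}\frac{i(i+1)}2=\frac{\Sigma_{11}}2 .$$
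Let $\rho_x$ be the hitting time of an integer $x\ge1$ by $X$. Wald's two identities at time $\tau\wedge\rho_x$ give
$$x\,\mathbb P(\rho_x<\tau)=\mathbb E[-X_\tau;\,\tau<\rho_x]\ \uparrow\ \frac{\Sigma_{11}}2,\qquad \mathbb E[\tau\wedge\rho_x]\le Cx.\tag{2.2}$$
Taking $x=\lceil\sqrt t\,\rceil$ yields $\mathbb P(\tau>t)\le C/\sqrt t$.

*The tail of $J^+$.* Fix $\eta,\delta\in(0,1)$ and let $x=\lceil\eta k\rceil$. By Doob's inequality and (2.2), for large $k$,
$$\mathbb P\Big(\max_{t\le\tau\wedge\rho_x}|Y_t|>\delta k\Big)\le\frac{C\eta}{\delta^2k}.$$
Outside this event, $Y$ can reach $-k$ before $\tau$ only if $\rho_x<\tau$, and then $|Y_{\rho_x}|\le\delta k$.

Let $\varphi(x,y)$ be the probability that Brownian motion with covariance $\Sigma$, started at $(x,y)$, leaves the quadrant through the horizontal axis. The Markov property at $\rho_x$, monotonicity in the starting height, and Donsker's theorem show that every limit point of $k\,Q(J^+\ge k)$ lies between
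$$\Big(\frac{\Sigma_{11}}{2\eta}-\frac{C\eta}{\delta^2}\Big)\varphi(\eta,1+\delta)\qquad\text{and}\qquad\frac{\Sigma_{11}}{2\eta}\,\varphi(\eta,1-\delta)+\frac{C\eta}{\delta^2}.$$

A linear map makes the Brownian motion standard and sends the quadrant to a wedge of angle $\theta$. The image of $(x,y)$ is at distances $x/\sqrt{\Sigma_{11}}$ and $y/\sqrt{\Sigma_{22}}$ from the two sides. The exit probability is its polar angle divided by $\theta$, so
$$\varphi(x,y)\sim\frac xy\sqrt{\frac{\Sigma_{22}}{\Sigma_{11}}}\,\frac{\sin\theta}\theta\qquad(x\to0).$$
Let $\eta\to0$ and then $\delta\to0$. The limit is $\sqrt{\Sigma_{11}\Sigma_{22}}\,\sin\theta/(2\theta)=c$. Thus $J^+$ has the stated tail and index, and so does $J^-$ by the flip.

*The index of $|\Gamma|$.* Let $Y'=Y_{\tau\wedge n^2}$. Then $\mathbb E Y'=0$ and $\mathbb E[Y'^2]\le C\,\mathbb E[\tau\wedge n^2]\le Cn$. The event $E=\{\tau>n^2\}\cup\{|Y'|>n\}$ therefore has probability at most $C/n$. Off $E$ we have $Y_\tau=Y'$ and $|Y_\tau|\le n$. Hence
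$$\big|\mathbb E[Y_\tau;\,|Y_\tau|\le n]\big|\le n\,\mathbb P(E)+\big(\mathbb E[Y'^2]\,\mathbb P(E)\big)^{1/2}\le C.$$
So $Y_\tau$ has index $0$. Since $j$ is integrable, Lemma 6 shows that $R^+$ has index $c$. The same holds for $R^-$. Finally, $|\Gamma|=R^-+j+1+R^+$. $\square$

## 3. Percolation on the infinite map

### 3.1 Exploration of the cluster

We explore the cluster of $o$ inside $\mathbf I_\ell$. At each stage there is an *unexplored map*, initially $\mathbf I_\ell$. Its left boundary begins with an open path from $o$ to a vertex called the *walker*, initially $o$. Unless the walker is at the sink, we test the boundary edge $e$ just above it.

- If $e$ is open, the walker crosses it.
- If $e$ is closed and is not a bridge, we discard its hull. The walker falls back along the open path to the starting point of $\Gamma$.
- If $e$ is a closed bridge, we stop.

No edge of $\Gamma$ has been tested, since none lay on the left boundary. So all edges of the unexplored map outside the open path are untested.

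Discarding a hull loses little. By $(*)$, a directed path from $o$ can use an edge of $H^+\setminus\Gamma^+$ only after passing through $e$. By the flip of $(*)$, a directed path which uses an edge of $H^-\setminus\Gamma^-$ can leave $H^-\setminus\Gamma^-$ only through $e$. Since $e$ is closed, induction gives the following.

> $(**)$ A vertex of $\mathbf I_\ell$ to which $o$ leads either lies in a discarded lower piece, or is reached from $o$ by an open path of the unexplored map.

We now describe the exploration by i.i.d. steps. Each step is open with probability $p$. Otherwise it is closed and carries a hull of law $Q$. Set
$$(\Delta_t,U_t,A_t)=\begin{cases}(1,\,1,\,0)&\text{if step $t$ is open,}\\(-J^-,\ J^++1,\ |\Gamma|)&\text{if step $t$ is closed.}\end{cases}$$
Here $U_t$ counts the boundary edges used up above the walker, and $A_t$ counts those added. Starting from $h_0=N_0=D_0=0$, define
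$$h_t=h_{t-1}+\Delta_t,\qquad N_t=(N_{t-1}-U_t)_++A_t,\qquad D_t=D_{t-1}+(U_t-N_{t-1})_+ .$$
Let $T=\inf\{t:h_t<0\}$.

By Proposition 7, the exploration can be coupled with this sequence so that it performs step $t$ as long as $t<T$ and $D_t\le\ell$. At such a time, the left boundary consists of an open path of length $h_t$, then $N_t$ new edges, then $x_{D_t},\dots,x_\ell$. At the first step violating one of the two conditions, the walker is already at the sink or it meets a closed bridge.

We draw two consequences. First,
$$t<T,\quad D_t\le\ell,\quad N_t=0\qquad\Longrightarrow\qquad o\to x_{D_t}.\tag{3.1}$$

Second, suppose $D_T\le k\le\ell$. Then step $T$ meets a closed bridge. By $(**)$, every vertex of $\mathbf I_\ell$ to which $o$ leads lies in a discarded lower piece or below that bridge. From such a vertex there is a directed path to some position of the walker, and from there to $x_k$. So the vertex belongs to $\mathbf I_k$. Letting $\ell\to\infty$ gives
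$$\mathbb P(\mathcal C\not\subset\mathbf I_k)\le\mathbb P(D_T>k).\tag{3.2}$$

### 3.2 The height process

From now on, unless $p$ is said to be fixed, limits are taken in the regime
$$\varepsilon\to0,\qquad L\to\infty,\qquad\varepsilon\log(L^2)\to\lambda\in(0,\infty).\tag{3.3}$$
We write $\Theta$ for $\Theta(\lambda)$. The regime is unchanged if $L$ is multiplied by a constant or by a power of $\varepsilon$. Note that $c\,\varepsilon\log L\to\lambda/\lambda_c$.

**Proposition 9.** *For fixed $p<1$, we have $T<\infty$ almost surely. In the regime (3.3), $\mathbb P(T>L)\to\Theta$.*

*Proof.* We use the classical scale function of a skip-free walk. Put $\mu(k)=\frac\varepsilon p\,Q(J^-\ge k)$ for $k\ge1$, and
$$W(n)=\sum_{r\ge0}\mu^{*r}([0,n]).$$
Then $W(0)=1$ and $W(n)=1+\sum_{k=1}^n\mu(k)W(n-k)$. Subtracting this identity at $n$ from the one at $n+1$ gives
$$W(n)=p\,W(n+1)+\varepsilon\sum_{k=0}^nQ(J^-=k)\,W(n-k).$$
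So $W$, extended by $0$ to the negative integers, is harmonic for $h$ up to time $T$. The only upward step of $h$ is $+1$, so optional stopping gives
$$\mathbb P(h\text{ reaches }n\text{ before }T)=1/W(n).\tag{3.4}$$

Write $\bar\mu(n)=\mu([1,n])$. For each $K\ge1$,
$$\sum_{r\le K}\bar\mu(n/K)^r\le W(n)\le\sum_{r\ge0}\bar\mu(n)^r.$$
By Proposition 8, $\bar\mu(n)\sim c\,\frac\varepsilon p\log n$.

For fixed $p<1$, it follows that $W(n)\to\infty$, so $h$ is almost surely bounded before $T$. From a bounded height, each step has a probability bounded below of making $h$ negative. Hence $T<\infty$.

In the regime (3.3), the same bounds give $1/W(n)\to\Theta$ for both $n=\lceil L\rceil$ and $n=\lceil\varepsilon^2L\rceil$. Reaching height $\lceil L\rceil$ takes at least $L$ steps, which gives the lower bound on $\mathbb P(T>L)$. With $n=\lceil\varepsilon^2L\rceil$ we also have
$$\mathbb P(T>L)\le\frac1{W(n)}+\big(1-\varepsilon\,Q(J^-\ge n)\big)^{\lfloor L\rfloor}.$$
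The last term tends to $0$, because $\varepsilon L\,Q(J^-\ge n)\sim c/\varepsilon$. $\square$

We also need a law of large numbers which holds at every scale.

**Lemma 10.** *Let $\xi_t$ equal $1$ if step $t$ is open, and a given function of the hull, of index $\kappa$, if it is closed. For each $\eta>0$ there is $C$ such that, far enough in the regime (3.3) and for all $1\le n\le L/\varepsilon$,*
$$\mathbb P\Big(\max_{t\le n}\big|\xi_1+\dots+\xi_t-(1+\kappa\varepsilon\log n)\,t\big|>\eta n\Big)\le C\varepsilon.$$

*Proof.* Replace $\xi_t$ by $1$ when $|\xi_t|>n$. This changes one of the first $n$ terms with probability at most $C\varepsilon$. The new variables have mean $1+\kappa\varepsilon\log n+o(1)$, uniformly in $n\le L/\varepsilon$. Their variance is at most $C\varepsilon n$. Apply Kolmogorov's inequality. $\square$

### 3.3 Returns to the leftmost path

For $0<b<b'$, let $F(b,b')$ be the event that $o\to x_k$ for some $k\in[bL,b'L]$.

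**Proposition 11.** *In the regime (3.3):*

1. *$\limsup\mathbb P(\mathcal C\not\subset\mathbf I_{\lfloor L\rfloor})\le\Theta$;*
2. *if $\lambda<\lambda_c$, then $\liminf\mathbb P(F(b,b'))\ge\Theta$ for all fixed $0<b<b'$.*

*Proof.* (1) Let $n=\lfloor\varepsilon L\rfloor$. By Lemma 10, w.h.p. $D_n\le U_1+\dots+U_n\le Cn\le\lfloor L\rfloor$. So (3.2) bounds the probability by $\mathbb P(T>n)+o(1)$. Proposition 9 concludes.

(2) Put $\beta_t=U_t-A_t$. Then $D_t-N_t=\beta_1+\dots+\beta_t$. On closed steps, $\beta_t$ has index $c-2c=-c$. By Lemma 10,
$$D_t-N_t=\Theta t+o(L)\quad\text{in probability, uniformly in }t\le b'L/\Theta .$$

Fix $K$, and choose integers $t_1<\dots<t_K$ in the middle third of $[bL/\Theta,\,b'L/\Theta]$, at least $\delta L$ apart. Here $\delta=\delta(K)\in(0,1)$. We have $\mathbb P(T>t_K)\to\Theta$. By (3.1), applied with $\ell\ge b'L$, it suffices to prove that
$$\limsup\mathbb P(N_{t_i}>0\text{ for all }i\le K)\le(1-\pi_0)^K\tag{3.5}$$
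for some $\pi_0>0$ not depending on $K$.

Extend the i.i.d. sequence to all of $\mathbb Z$. Fix $i$ and read the steps backward from $t_i$, setting $\hat\beta_r=\beta_{t_i+1-r}$ and $\hat A_r=A_{t_i+1-r}$. Unrolling the recursion for $N$ shows that $N_{t_i}=0$ if and only if
$$\hat A_r\le\hat\beta_1+\dots+\hat\beta_{r-1}\qquad\text{for all }1\le r\le t_i.\tag{3.6}$$

Put $\eta=\Theta/12$. For $2^d\le t_i$, call the block $[2^d,2^{d+1})$ *good* if every $r$ in it satisfies
$$\hat A_r\le\eta2^d\qquad\text{and}\qquad\hat\beta_{2^d}+\dots+\hat\beta_r\ge\tfrac\Theta2\,(r+1-2^d)-\eta2^d .$$
For these $d$ we have $1-c\,\varepsilon\log2^d\ge\Theta/2$. Lemma 10, together with a union bound using the tail of $|\Gamma|$, shows that each block is good with probability at least $1-C\varepsilon$.

If all blocks are good, then (3.6) holds. For $r=1$ we have $\hat A_1\le\eta<1$, so $\hat A_1=0$. For $r$ in a block with $d\ge1$,
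$$\hat\beta_1+\dots+\hat\beta_{r-1}\ge\tfrac\Theta2\,2^{d-1}-\eta2^{d+1}=\eta2^d\ge\hat A_r.$$

Call a block *small* if $2^{d+1}\le\delta L$. Small blocks use disjoint sets of steps, for all values of $i$ and $d$, so they are independent. For a given $i$, they are all good with probability at least $(1-C\varepsilon)^{\log_2L}$. By (3.3), this is at least some $\pi_0>0$ not depending on $K$. The number of other blocks is bounded in terms of $K$, so w.h.p. they are all good. This proves (3.5). $\square$

### 3.4 Trapped and attached edges

We next show that survival is decided by a short stretch of the encoding walk. Put $u=\lfloor\varepsilon L^2\rfloor$.

Say that $e_t$ is *trapped* if there are times $t<s<s'\le t+u$ such that
$$Y_s<\min_{[t,s)}Y,\qquad X_{s'}<\min_{[t,s]}X,$$
and the cluster of the head of $e_t$ contains none of $e_s,\dots,e_{s'}$. By (K1), this depends only on the steps and edge states with indices in $(t,t+u]$. The definition makes sense in $M_n$ too.

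Suppose $e_t$ is trapped, and let $v$ be the head of an edge with index in $[t,s)$. By (K2), the leftmost outgoing edge of $v$ has index at most $s$. By (K3), all outgoing edges of $v$ have index less than $s'$. So an open path from the head of $e_t$ can never use an index $\ge s$, since the first such index would lie in $[s,s')$. We record the conclusion.

> $(\dagger)$ If $e_t$ is trapped, the cluster of its head has at most $u$ edges. Every vertex to which its head leads has a leftmost outgoing edge, with index in $(t,t+u]$.

**Lemma 12.** *In the regime (3.3), $\mathbb P(e_0\text{ is not trapped})\to\Theta$. If $\lambda<\lambda_c$, this event differs from each $F(b,b')$ by an event of probability $o(1)$.*

*Proof.* Let $k=\lfloor\varepsilon L\rfloor$ and $s=\sigma_{k+1}$. Let $s'$ be the first later time at which $X<\min_{[0,s]}X$. By Donsker's theorem $s'/k^2$ is tight, so w.h.p. $s'\le u$. If moreover $\mathcal C\subset\mathbf I_k$, then $e_0$ is trapped. Proposition 11(1), with $\varepsilon L$ in place of $L$, gives $\limsup\mathbb P(e_0\text{ not trapped})\le\Theta$.

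If $e_0$ is trapped and $F(b,b')$ occurs, then $\sigma_{\lceil bL\rceil}\le u$ by $(\dagger)$. This has probability $o(1)$, since $u=o(L^2)$. Proposition 11(2) now gives the rest. $\square$

Fix $0<\zeta<B$. A *band* is an interval of length $\zeta L$ contained in $[\zeta L,BL]$. Say that $e_t$ is *attached* if it is open and, for every band, its head leads to a vertex of its own leftmost path whose distance along that path lies in the band.

**Proposition 13.** *Work in the regime (3.3), and fix $0\le\alpha<\alpha'$.*

1. *The proportion of $t\in[\alpha L^2,\alpha'L^2]$ for which $e_t$ is not trapped tends to $\Theta$ in probability. If $\lambda<\lambda_c$, so does the proportion for which $e_t$ is attached.*
2. *If $\lambda<\lambda_c$, then w.h.p. the following holds. For any two disjoint bands $I<I'$, we have $x_k\to x_{k'}$ for some $k\in I$ and $k'\in I'$.*

*Proof.* (1) The events "$e_t$ is trapped" are stationary and $u$-dependent, with $u=o(L^2)$. Chebyshev's inequality and Lemma 12 give the first claim.

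Every band contains an interval of a fixed finite grid. By Lemma 12, the events "$e_0$ is attached" and "$e_0$ is not trapped" therefore differ by an event of probability $o(1)$. Stationarity and Markov's inequality give the second claim.

(2) Using a finite grid again, we may fix $I=[b_1L,b_2L]$ and $I'=[b_3L,b_4L]$ with $b_2<b_3$. Take $K$ evenly spaced integers $k_1<\dots<k_K$ in $I$, with spacing about $\delta L$. Let $E_i$ be the event that $x_{k_i}\to x_k$ for some $k\in[k_i+\delta L/3,\ k_i+2\delta L/3]$.

By (K1) and the strong Markov property at the times $\sigma_{k_i}$, the events $E_i$ are independent. By Lemma 12, each has probability $\Theta+o(1)$. By the same lemma, $E_i$ differs by a negligible event from the event that $x_{k_i}$ leads to some $x_{k'}$ with $k'\in I'$. So the claim fails with probability at most $(1-\Theta)^K+o(1)$. Let $K\to\infty$. $\square$

Planarity lets us combine these connections.

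**Lemma 14.** *Let $v=y_0,y_1,\dots$ be the leftmost path from a vertex $v$, and let $k<k''<k'$. If $y_k\to y_{k'}$ and $v\to y_{k''}$, then $v\to y_{k'}$.*

*Proof.* Both open paths lie in the bipolar map formed by all directed paths from $v$ to $y_{k'}$. Their endpoints $y_0,y_k,y_{k''},y_{k'}$ alternate along its left boundary, so the paths share a vertex. Follow the second path up to that vertex, and then the first. $\square$

### 3.5 The two-point function: proof of Theorem 3

Take $L=\ell$. If $\lambda\ge\lambda_c$, the result follows from Proposition 11(1) applied with $\ell/2$.

Let $\lambda<\lambda_c$. Put $F=F(\frac18,\frac14)$ and $G=F(\frac58,\frac34)$. These events depend only on the percolated map $\mathbf I_\ell$. Let $F'$ and $G'$ be their flips. Thus $F'$ says that $x_k\to x_\ell$ for some $k\in[3\ell/4,7\ell/8]$, and $G'$ says the same for some $k\in[\ell/4,3\ell/8]$.

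By Lemmas 4 and 12, all four events have probability $\Theta+o(1)$. Also $F\triangle G$ and $F'\triangle G'$ are negligible. The events $F$ and $F'$ are independent, by the strong Markov property at $\sigma_{\lfloor\ell/2\rfloor}$.

Lemma 14 gives $G\cap G'\subset\{o\to x_\ell\}$, which proves the lower bound. For the upper bound, $\{o\to x_\ell\}\subset F(\frac12,1)$, so $\{o\to x_\ell\}\setminus F$ is negligible by Lemma 12. By the flip, so is $\{o\to x_\ell\}\setminus F'$. $\square$

### 3.6 The volume of the cluster: proof of Theorem 2

For fixed $p<1$, the variable $D_T$ is almost surely finite by Proposition 9. So $\mathcal C$ is finite by (3.2).

It remains to show that $\mathbb P(|\mathcal C|\ge n)\to\Theta(\lambda)$ when $\varepsilon\to0$ and $\varepsilon\log n\to\lambda\in(0,\infty)$. The upper bound follows from $(\dagger)$ and Lemma 12 with $L^2=n$. For the lower bound we need many edges to be reachable from $o$ before percolation.

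**Lemma 15.** *For every $\delta>0$ there is $\eta>0$ such that, for large $L$, the following holds with probability at least $1-\delta$. The interval $[0,L^2]$ contains at least $\eta L^2$ consecutive indices whose edges are all reachable from $o$ by directed paths.*

*Proof.* Let $s_1=\sigma_1$. Given $s_i$, let $s_i'$ be the first later time at which $X<X_{s_i}$. Let $s_{i+1}$ be the first time after $s_i'-1$ at which $Y=Y_{s'_i-1}-1$. By (K2), $e_{s_{i+1}}$ leaves the head of $e_{s_i'-1}$. By (K3) and induction, all edges with index in $[s_i,s_i')$ are reachable from $o$.

The cycles $[s_i,s_{i+1}]$ are i.i.d. For a centred walk of finite variance, the probability of staying nonnegative for $t$ steps is of order $t^{-1/2}$ [F, §XII.7]. This applies to $s_1'-s_1$.

Let $(-i,j)$ be the step ending at $s_1'$. Then $j$ is integrable, because it has the law of $j$ under $Q(\,\cdot\mid i^+\ge1)$. Between $s_1'$ and $s_2$, the walk $Y$ must go down by $j+1$. So $\mathbb P(s_2-s_1'>t)\le Ct^{-1/2}$.

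Consequently, the first $\lfloor\eta'L\rfloor$ cycles end before time $L^2$ with probability at least $1-C\eta'$. One of them has $s_i'-s_i\ge\eta L^2$ with probability at least $1-\exp\big(-\eta'/(C\sqrt\eta)\big)$. Choose $\eta'$ small, and then $\eta$. $\square$

Now let $\lambda<\lambda_c$ and $L^2=n/\varepsilon$. Fix $\delta>0$, and take $\eta$ from Lemma 15. Choose $B$ so that $|Y|\le BL$ on $[0,L^2]$ with probability at least $1-\delta$. Put $\ell=\lceil5BL\rceil$, and define attached edges with the parameters $(B,5B)$.

Apply Proposition 13(1) to a grid of time intervals of length $\eta L^2/2$. With probability at least $1-2\delta-o(1)$, the bound on $Y$ holds and at least $\Theta\eta L^2/3\ge n$ attached edges with index in $[0,L^2]$ are reachable from $o$.

Such an edge $e_t$ lies in $\mathbf I_\ell$. By (K2), the leftmost path from its head visits each $x_k$ with $k>BL$, at distance $Y_t+k$. Since $e_t$ is attached, its head leads to some $x_{k''}$ with $k''\in[3BL,4BL]$.

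By Proposition 11(2) and the flip, with probability at least $\Theta-o(1)$ we have $x_k\to x_\ell$ for some $k\in[3BL/2,2BL]$. Lemma 14 then shows that all the above edges lie on open paths ending at $x_\ell$.

So, with probability at least $\Theta-2\delta-o(1)$, at least $n$ edges of $\mathbf I_\ell$ lie on open paths ending at its sink. By the flip, the same bound holds for paths starting at its source. Hence $\liminf\mathbb P(|\mathcal C|\ge n)\ge\Theta-2\delta$. $\square$

## 4. Percolation on finite maps

We transfer the above estimates to $M_n$ by means of the following invariance principle, stated in [KMSW, §2.3] as a case of [DW]. Divide the encoding walk of $M_n$ by $\sqrt n$ and rescale time by $n$. Then it converges in law, for the uniform norm, to a Brownian excursion in the quadrant from the origin to itself. The limit stays in the open quadrant on $(0,1)$.

Besides the moment conditions, this result requires walks from the origin to itself which go arbitrarily far from both axes. These exist under our assumption: take a run of steps $(0,j)$, then a run of steps $(1,-1)$, then a run of steps $(-i,0)$.

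**Lemma 16.** *Fix $\delta\in(0,1/2)$. Let $E_n$ be events depending only on the steps and edge states with indices in $[\delta n,(1-\delta)n]$. If $E_n$ has probability $o(1)$ in $M_\infty$, then it has probability $o(1)$ in $M_n$.*

*Proof.* Let $s=\lfloor\delta n/2\rfloor$ and $s'=n-s$. Given $\eta>0$, the invariance principle provides a compact subset $\mathcal K$ of the open quadrant with the following property. With probability at least $1-\eta$, the positions $z,z'$ of the walk at times $s,s'$ both lie in $\sqrt n\,\mathcal K$.

Given $z$ and $z'$, the walk in between is a $\nu$-walk from $z$ conditioned to stay in the quadrant and end at $z'$. By the local limit theorem and the invariance principle for lattice bridges, this conditioning event has probability at least $1/(Cn)$. The bound is uniform over pairs in $\sqrt n\,\mathcal K$ that can occur.

For the unconditioned walk, the probability that $E_n$ occurs and the endpoint is $z'$ is at most $\mathbb P(E_n)\,C/n$. This follows from the local limit theorem applied to the steps after time $(1-\delta)n$. So $E_n$ has probability at most $\eta+C\,\mathbb P(E_n)$ in $M_n$. $\square$

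**Proof of Theorem 1.** By monotonicity in $p$, we may assume $0<\lambda<\infty$. Take $L=\sqrt n$. Let $\mathcal C^{\mathrm{in}}(v)$ be the set of edges lying on open paths which end at $v$. Since $M_n$ is flip-invariant, it suffices to study $\max_v|\mathcal C^{\mathrm{in}}(v)|$.

*Upper bound.* Fix $\delta>0$. By Proposition 13(1) and Lemma 16, w.h.p. at most $(\Theta+\delta)n$ edges with index in $[\delta n,(1-2\delta)n]$ are not trapped. By $(\dagger)$, each $\mathcal C^{\mathrm{in}}(v)$ contains at most $u=o(n)$ trapped edges. So w.h.p. every vertex $v$ satisfies $|\mathcal C^{\mathrm{in}}(v)|\le(\Theta+5\delta)n$.

*Lower bound.* Let $\lambda<\lambda_c$, fix a small $\delta>0$, and put $s=\lfloor(1-\delta)n\rfloor$. By the invariance principle, we can choose $\zeta$ and $B$, and then $\delta'\in(0,\delta)$, so that with probability at least $1-\delta$,
$$10\zeta L<Y_t\le BL\quad\text{for all }t\in[\delta n,s],\qquad\text{and}\qquad Y_{\lfloor(1-\delta')n\rfloor}\le\zeta L.\tag{4.1}$$

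We use Proposition 13 with these parameters. Part (1) is applied to the edges $e_t$ with $t\in[\delta n,s]$, and part (2) to the leftmost path from the head of $e_s$. In both, we keep only the requirements concerning bands $I$ for which $Y$ has gone down by more than $\max I+1$ between the starting time and time $(1-\delta')n$. By (K1) and (K2), these weaker statements depend only on indices in $[\delta n,(1-\delta')n]$. By Lemma 16, they hold w.h.p. in $M_n$.

Work on the intersection of these statements with (4.1). For an integer $0\le y\le10\zeta L$, let $v_y$ be the head of the first edge after $e_s$ at which $Y=y$. By (K2), for every $t\in[\delta n,s]$, the leftmost path from the head of $e_t$ visits $v_y$ at distance $Y_t-y$. The requirements we have kept give two facts.

- We have $v_y\to v_{y'}$ for some $y\in[7\zeta L,8\zeta L]$ and $y'\in[3\zeta L,4\zeta L]$.
- At least $(\Theta-\delta)(1-2\delta)n$ edges $e_t$ with $t\in[\delta n,s]$ are open and have a head leading to some $v_{y''}$ with $y''\in[5\zeta L,6\zeta L]$.

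By Lemma 14, all these edges belong to $\mathcal C^{\mathrm{in}}(v_{y'})$. Since $\delta$ is arbitrary, the proof is complete. $\square$

**Remark 17.** The bijection of Bonichon, Bousquet-Mélou and Fusy [BBF] matches the points of a Baxter permutation with the edges of a bipolar map. Under it, cover relations for the north-east order correspond to pairs of consecutive edges.

In the last step of the proof, all the edges found lead through one open edge, namely the last edge of the path from $v_y$ to $v_{y'}$. We therefore obtain the following. Delete each point of a uniform Baxter permutation of size $n$ with probability $\lambda/\log n$. Then the largest set reachable from one point along the surviving part of the Hasse diagram has size
$$\Big(1-\tfrac{3\sqrt3}{4\pi}\lambda\Big)_+n+o(n)\qquad\text{in probability.}$$

## 5. Open problems

**The largest cluster beyond the threshold.** For $\lambda>\lambda_c$, Theorem 2 suggests that the largest cluster of $M_n$ has size $n^{\lambda_c/\lambda+o(1)}$. An upper bound would need tail estimates for the part of a cluster left behind in the lower pieces. We have not proved these.

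**The critical window.** When $c\,\varepsilon\log L$ is within $O(\varepsilon)$ of $1$, the drift of the height process and its Cauchy jumps have the same order. Does the cluster then converge to a nontrivial random subset of the quantum surface?

**Other orientations.** Schnyder woods and mated-CRT maps carry natural acyclic orientations for which we know no analogue of Proposition 7. Do some of them have an oriented percolation threshold strictly below $1$?
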